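\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\BJ}{B_{\J}}
\newcommand{\dc}[2]{[{#1}\mid{#2}]}
\newcommand{\BJM}{\dc{\BJ}{M}}
\newcommand{\CKN}{\dc{C_{\mathcal K}}{N}}
\newcommand{\Set}{\text{-}\mathrm{Set}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}[1]{\langle #1\rangle}

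\begin{document}
\title[Cartesian closed varieties by cases]{Cartesian closed varieties:\\
  a proof of the classification theorem by cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garner classified the non-degenerate cartesian closed varieties,
  finitary or not, by matched pairs of a Boolean algebra and a monoid,
  and identified their theories as the hyperaffine--unary ones. We
  give a short, self-contained proof of this classification, including
  the equivalence of categories. It rests on one property of a
  variety: that the $I$-fold copower of any algebra is its product
  with the $I$-fold copower of the terminal algebra. This property is
  equivalent to cartesian closedness, and it reduces most of the
  required identities to truth tables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Johnstone~\cite{J90} found two syntactic conditions on a single-sorted
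equational theory which together say that its category of models is
cartesian closed. Garner~\cite{G1} went on to list all the varieties
which arise. There are two basic families: sets with an action of a
monoid $M$, and sets with an action of a Boolean algebra $B$ in the
sense of Bergman~\cite{Be}, where $b \in B$ acts as the binary
operation ``if $b$ then $x$ else $y$''. Garner showed that every
non-degenerate example is a mixture of these. In syntactic terms, his
result reads as follows (Theorem~\ref{thm:syn} below).

\begin{Thm*}
  A variety is cartesian closed just when each of its operations can
  be written in exactly one way as $h(\lambda i.\, m(x_i))$, with $h$
  hyperaffine and $m$ unary.
\end{Thm*}

The data for such a mixture form a \emph{matched pair} $\BJM$. Here
$B$ and $M$ act on one another, as in work of Jackson and
Stokes~\cite{JS}, and $\J$ is a collection of partitions of $B$ which
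accounts for the operations of infinite arity. The classification
theorem itself is then the following (Theorem~\ref{thm:main} below).

\begin{Thm*}
  Sending $\BJM$ to the variety of $\BJM$-sets is a dual equivalence
  between non-degenerate matched pairs and non-degenerate cartesian
  closed varieties. The variety is finitary just when every partition
  in $\J$ is finite.
\end{Thm*}

The proof in~\cite{G1} has several layers. It first classifies the
hyperaffine theories. It then introduces matched pairs of
\emph{theories}, subject to nine equations, and shows that these
equations hold in any hyperaffine--unary theory and suffice to rebuild
it as a bicrossed product. Finally it translates matched pairs of
theories, with their models and homomorphisms, into Boolean terms.
Cartesian closedness comes either from Johnstone's theorem, or from a
check that certain function spaces are $\BJM$-sets. We know of no
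other proof. Lawson~\cite{La} recasts the finitary case using actions
of restriction monoids, and Garner, Renata and Wu~\cite{GRW} give a
duality between ranked hyperaffine--unary monads and ample localic
categories, but both refer to Garner's work for the link with
cartesian closed varieties.

Our proof has none of these layers. Let $\Delta I$ be the coproduct of
$I$ copies of the terminal algebra. We work throughout with the single
condition
\begin{equation}\label{eq:key}
  \Delta I \times Y \text{ is the coproduct of $I$ copies of $Y$,
    for all $I$ and $Y$.}
\end{equation}
In Section~\ref{sec:copowers} we show that~\eqref{eq:key} is
equivalent both to cartesian closedness and to the syntactic condition
above. In Section~\ref{sec:pairs} we verify it for $\BJM$-sets, which
yields their free algebras and their exponentials at once. For the
converse, the point is that~\eqref{eq:key} makes $B = \Delta 2$ an
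\emph{algebra of the variety}, and makes if--then--else a
\emph{homomorphism} $B \times X \times X \to X$. An identity involving
$b \in B$ therefore needs checking only for $b = 0$ and $b = 1$, and
the laws relating $B$ to $M$ merely say that certain maps are
homomorphisms. This produces the matched pair of a variety in
Section~\ref{sec:varieties}, and the same argument deals with
morphisms in Section~\ref{sec:main}. Matched pairs of theories never
appear, so we do not discuss the intermediate result about
them~\cite[Theorem~6.9]{G1}.

Several ingredients are borrowed. The definitions and both theorems
are Garner's. He also uses~\eqref{eq:key} to obtain hyperaffine--unary
decompositions~\cite[Proposition~5.8]{G1}, and our
Lemma~\ref{lem:free} is that argument. He describes the matched pair
through maps into $1+1$ as well~\cite[Proposition~7.12]{G1}, but as a
consequence of the classification. The calculus of the relations
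$\equiv_b$ comes from~\cite{Be} and~\cite[\S 3]{G1}; we reprove the
little that we need. Proposition~\ref{prop:exp} is an adjoint lifting
argument of a familiar kind (compare~\cite{Du}), and it is folklore
that $1+1$ is a Boolean algebra in a distributive category
(see~\cite{CLW,Co} for such categories). What we add is the observation
that~\eqref{eq:key} can carry the entire proof, together with the
direct arguments of Propositions~\ref{prop:hu}, \ref{prop:pair},
\ref{prop:surj} and~\ref{prop:ff} which make it do so. No result
of~\cite{G1} or~\cite{J90} is assumed.

\section{Background}

\subsection{Conventions}

We write $\lambda i.\, x_i$ for the family $x \in X^I$ with members
$x_i$, and $n$ for the set $\{1, \dots, n\}$. A functor between
categories of structured sets is \emph{concrete} if it leaves
underlying sets and functions unchanged. Complement in a Boolean
algebra is written $b'$, and we use without comment that
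$b \wedge (-)$ preserves all joins which exist.

\subsection{Varieties and algebraic theories}

A \emph{variety} $\V$ is the category of all models, or
\emph{algebras}, of a single-sorted equational theory; the empty
algebra is allowed. Arities may be arbitrary sets, and the symbols may
form a proper class, provided that there is a free algebra $F(I)$ on
each set $I$. We call its generators $\pi_i$. A family $x \in X^I$ in
an algebra extends to a homomorphism $x^\dagger \colon F(I) \to X$, so
each $t \in F(I)$ is an \emph{operation} $t(x) = x^\dagger(t)$ of
arity $I$. Under substitution, the operations form the \emph{algebraic
  theory} of $\V$. We call $\V$ and its theory \emph{non-degenerate}
if some algebra has two distinct elements, and \emph{finitary} if
every operation has the form $u(x_{i_1}, \dots, x_{i_n})$.

The only general facts we assume are the following~\cite{Li,Ma}.
\begin{enumerate}[(V1)]
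\item A variety has all small coproducts, and is closed under
  products, subalgebras and homomorphic images. Concrete functors
  between varieties preserve products.
\item Taking models, $\mathbb T \mapsto \mathbb T\Mod$, is a dual
  equivalence between algebraic theories with their homomorphisms and
  varieties with concrete functors. In particular, a concrete functor
  which takes each $F(I)$ to a free algebra on the same generators is
  an isomorphism.
\end{enumerate}

The algebra $M = F(1)$ of unary operations is a monoid under
substitution, with its generator as the unit $1$. It acts on each
algebra $X$, and $m \mapsto m \cdot x$ is the homomorphism $M \to X$
sending $1$ to $x$. A \emph{point} of an algebra is an element which
forms a subalgebra by itself, or equivalently a homomorphism from the
terminal algebra.

\begin{Defn}[Hyperaffine--unary theory]
  An operation $h \in F(I)$ is \emph{affine} if
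  $h(\lambda i.\, x) = x$, and \emph{hyperaffine} if in addition
  $h(\lambda i.\, h(\lambda j.\, x_{ij})) = h(\lambda i.\, x_{ii})$.
  Write $\dc h m$ for the operation
  $x \mapsto h(\lambda i.\, m \cdot x_i)$. The theory is
  \emph{hyperaffine--unary} if every operation equals $\dc h m$ for
  exactly one hyperaffine $h$ and $m \in M$.
\end{Defn}

\subsection{Matched pairs}

A \emph{partition} of a Boolean algebra $B$ is a set of non-zero,
pairwise disjoint elements with join $1$. Given a set $\J$ of
partitions, a \emph{distribution} on a set $I$ is a pairwise disjoint
family $\omega \in B^I$ whose non-zero members form a partition in
$\J$. We write $D(I)$ for the set of these, and $\delta_i \in B^I$ for
the family with $1$ in place $i$ and $0$ elsewhere.

\begin{Defn}[Grothendieck Boolean algebra]\label{def:top}
  A set $\J$ of partitions of $B$ is a \emph{zero-dimensional
    topology} if it includes the finite partitions, and:
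  \begin{enumerate}[(i)]
  \item given $P \in \J$ and $Q_b \in \J$ for each $b \in P$, the
    non-zero elements $b \wedge c$ with $b \in P$ and $c \in Q_b$ form
    a member of $\J$;
  \item given $P \in \J$ and a surjection $\alpha \colon P \to I$, the
    joins $\bigvee \alpha^{-1}(i)$ exist and form a member of $\J$.
  \end{enumerate}
  We then call $\BJ$ a \emph{Grothendieck Boolean algebra}. A
  \emph{homomorphism} of these is a Boolean homomorphism taking
  distributions to distributions.
\end{Defn}

\begin{Defn}[$B$-sets and $\BJ$-sets]
  Let $0 \neq 1$ in $B$. A \emph{$B$-set} is a set with a binary
  operation $b(x,y)$ for each $b \in B$, such that
  \begin{equation}\label{eq:bset}
    \begin{gathered}
      b(x,x) = x, \qquad b(b(x,y),z) = b(x,z) = b(x,b(y,z)),\\
      1(x,y) = x, \qquad b'(x,y) = b(y,x), \qquad
      (c \wedge b)(x,y) = c(b(x,y),y).
    \end{gathered}
  \end{equation}
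  Given a family $\omega \in B^I$, the \emph{glueing laws} for an
  $I$-ary operation $g$ on a $B$-set are
  \begin{equation}\label{eq:glue}
    g(\lambda i.\, x) = x, \qquad
    g(\lambda i.\, \omega_i(x_i,y_i)) = g(x), \qquad
    \omega_i(g(x),x_i) = x_i \quad (i \in I).
  \end{equation}
  A \emph{$\BJ$-set} is a $B$-set with, for each infinite $P \in \J$,
  a $P$-ary operation obeying the glueing laws for the family
  $(b)_{b \in P}$.
\end{Defn}

For example, $B$ is a $B$-set under
$b(c,d) = (b \wedge c) \vee (b' \wedge d)$.

\begin{Defn}[Matched pairs and their actions]
  A \emph{matched pair} $\BJM$ consists of a Grothendieck Boolean
  algebra $\BJ$ with $0 \neq 1$, a monoid $M$, a $\BJ$-set structure
  on $M$, and a left action $(m,b) \mapsto m^\ast b$ of $M$ on $\BJ$
  by homomorphisms, such that
  \begin{equation}\label{eq:pair}
    \begin{gathered}
      b(m,n)\,r = b(mr,nr), \qquad m\,b(n,r) = (m^\ast b)(mn,mr),\\
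      b(m,n)^\ast c = b(m^\ast c, n^\ast c).
    \end{gathered}
  \end{equation}
  A \emph{$\BJM$-set} is a $\BJ$-set with a left $M$-action satisfying
  \begin{equation}\label{eq:compat}
    b(m,n) \cdot x = b(m \cdot x, n \cdot x), \qquad
    m \cdot b(x,y) = (m^\ast b)(m \cdot x, m \cdot y).
  \end{equation}
  These form a variety $\BJM\Set$. A \emph{homomorphism}
  $\dc \varphi f \colon \BJM \to \CKN$ consists of homomorphisms
  $\varphi \colon \BJ \to C_{\mathcal K}$ and $f \colon M \to N$ with
  \begin{equation}\label{eq:hom}
    f(b(m,n)) = \varphi(b)(f(m),f(n)), \qquad
    \varphi(m^\ast b) = f(m)^\ast \varphi(b).
  \end{equation}
\end{Defn}

In~\cite{G1}, these are the non-degenerate Grothendieck matched pairs
of algebras. When $\J$ contains only finite partitions it plays no
role, and we recover the matched pairs $\dc B M$ of that paper.

\section{Distributive copowers}\label{sec:copowers}

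In this section we show that~\eqref{eq:key} characterises both the
cartesian closed varieties and the hyperaffine--unary theories. We
begin by spelling it out.

\begin{Defn}[Distributive copowers]\label{def:dist}
  A variety has \emph{distributive copowers} if for each set $I$ there
  is an algebra $\Delta I$, with points $(\delta_i : i \in I)$, such
  that for any homomorphisms $(f_i \colon Y \to Z : i \in I)$ there is
  a unique homomorphism $f \colon \Delta I \times Y \to Z$ with
  $f(\delta_i, y) = f_i(y)$.
\end{Defn}

Suppose this holds. The existence clause, applied to the projections
$X^I \to X$, gives for each algebra $X$ a homomorphism
\begin{equation}\label{eq:case}
  \Delta I \times X^I \to X, \qquad (p,x) \mapsto p(x),
  \qquad \text{with } \delta_i(x) = x_i.
\end{equation}
The uniqueness clause, applied $n$ times, shows that a homomorphism
out of $\Delta I_1 \times \dots \times \Delta I_n \times Y$ is
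determined by its values when each of the first $n$ arguments is some
$\delta_i$. Now any expression built from the maps~\eqref{eq:case},
other homomorphisms and points is a homomorphism in all its variables
jointly. \emph{So to prove two such expressions equal, we may assume
  that each variable ranging over a $\Delta I$ is one of the
  $\delta_i$.} We call this arguing \emph{by cases}. For instance, if
$g$ is any homomorphism, then by cases
\begin{equation}\label{eq:nat}
  g(p(x)) = p(\lambda i.\, g(x_i)) \qquad \text{and} \qquad
  p(\lambda i.\, \delta_i) = p.
\end{equation}

\begin{Lemma}\label{lem:free}
  In a variety with distributive copowers, $\Delta I \times M$ is free
  on the elements $(\delta_i, 1)$. The theory is hyperaffine--unary,
  and its hyperaffine operations are the maps $x \mapsto p(x)$ for
  $p \in \Delta I$.
\end{Lemma}

\begin{proof}
  Homomorphisms $\Delta I \times M \to X$ correspond to $I$-indexed
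  families of homomorphisms $M \to X$, and so to families $x \in X^I$.
  The one corresponding to $x$ is
  $(p,m) \mapsto p(\lambda i.\, m \cdot x_i)$. Thus
  $F(I) \cong \Delta I \times M$, and as operations
  $(p,m) = \dc{(p,1)}{m}$. By cases, $(p,1)$ is hyperaffine. Hence
  $(p,m)$ takes the constant family at $1 \in M$ to $m$, and is affine
  only if $m = 1$. So the displayed decomposition of $(p,m)$ is its
  only one.
\end{proof}

\begin{Prop}\label{prop:exp}
  A variety $\V$ with distributive copowers is cartesian closed.
\end{Prop}

\begin{proof}
  Fix algebras $Y$ and $Z$, and let $E$ be the set of homomorphisms
  $M \times Y \to Z$. For any homomorphism
  $g \colon X \times Y \to Z$, define $\bar g \colon X \to E$ by
  $\bar g(x)(m,y) = g(m \cdot x, y)$. As
  $F(I) \times Y \cong \Delta I \times (M \times Y)$, each family
  $e \in E^I$ determines a unique homomorphism
  $\spn e \colon F(I) \times Y \to Z$ with
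  $\overline{\spn e}(\pi_i) = e_i$. Interpret $t \in F(I)$ on $E$ by
  $t(e) = \overline{\spn e}(t)$.

  Every $\bar g$ preserves these operations. Indeed, given $x \in X^I$,
  put $e_i = \bar g(x_i)$. Then
  $\spn e = g \circ (x^\dagger \times \id)$ by uniqueness, and so
  $t(e) = \bar g(x^\dagger(t)) = \bar g(t(x))$. In particular, taking
  $e \in E^E$ to be the identity, $\overline{\spn e}$ exhibits $E$ as
  a homomorphic image of $F(E)$. So $E \in \V$.

  The map $\ev \colon E \times Y \to Z$ with $\ev(e,y) = e(1,y)$ is a
  homomorphism, since for $e \in E^I$ and $y \in Y^I$ we have
  \[
    \ev(t(e),t(y)) = \spn e(t,t(y))
    = t(\lambda i.\, \spn e(\pi_i,y_i))
    = t(\lambda i.\, \ev(e_i,y_i)).
  \]
  Clearly $\ev \circ (\bar g \times \id) = g$. For $I = 1$ we have
  $\spn e = e$, so that $\ev(m \cdot e, y) = e(m,y)$. Thus any
  homomorphism $k \colon X \to E$ with $\ev \circ (k \times \id) = g$
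  satisfies $k(x)(m,y) = \ev(k(m \cdot x), y) = g(m \cdot x, y)$, that
  is, $k = \bar g$.
\end{proof}

\begin{Prop}\label{prop:hu}
  A variety $\V$ with a hyperaffine--unary theory has distributive
  copowers.
\end{Prop}

\begin{proof}
  If $t = \dc h m$ then $m \cdot x = t(\lambda i.\, x)$, so every
  affine operation is hyperaffine. Let $\Delta I$ be the set of affine
  operations of arity $I$, and let $\rho \colon F(I) \to \Delta I$ be
  the surjection $\dc h m \mapsto h$. Interpret $s \in F(K)$ on
  $\Delta I$ by sending $h \in (\Delta I)^K$ to
  $s \ast h = \rho(s(\lambda k.\, h_k))$. We claim that in every
  algebra
  \begin{equation}\label{eq:inter}
    s(\lambda k.\, h_k(\lambda i.\, x_{ik}))
    = (s \ast h)(\lambda i.\, s(\lambda k.\, x_{ik})).
  \end{equation}
  The left side is an operation of arity $I \times K$; decompose it as
  $\dc g m$. Putting $x_{ik} = y_k$ gives
  $s(y) = g(\lambda ik.\, m \cdot y_k)$. Putting $x_{ik} = y_i$ gives
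  $s(\lambda k.\, h_k)(y) = g(\lambda ik.\, m \cdot y_i)$, whence
  $(s \ast h)(y) = g(\lambda ik.\, y_i)$ by uniqueness of
  decompositions. So the right side of~\eqref{eq:inter} is
  $g(\lambda ik.\, g(\lambda j\ell.\, m \cdot x_{i\ell}))$. As $g$ is
  hyperaffine, this equals $g(\lambda ik.\, m \cdot x_{ik})$, which
  proves the claim.

  Taking $x_{ik} = m_k \cdot \pi_i$ in~\eqref{eq:inter} gives
  $s(\lambda k.\, \dc{h_k}{m_k}) = \dc{s \ast h}{s(\lambda k.\, m_k)}$.
  So $\rho$ preserves operations, and $\Delta I \in \V$. Each
  $\pi_i \in \Delta I$ is a point, since
  $s(\lambda k.\, \pi_i) = \dc{\pi_i}{s(\lambda k.\, 1)}$; take it as
  $\delta_i$. Given homomorphisms $f_i \colon Y \to Z$, the map
  $f(h,y) = h(\lambda i.\, f_i(y))$ is a homomorphism
  by~\eqref{eq:inter}, and $f(\delta_i,y) = f_i(y)$. It is the only
  such, because $(h,y) = h(\lambda i.\, (\delta_i,y))$ in
  $\Delta I \times Y$.
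\end{proof}

\begin{Thm}\label{thm:syn}
  For a variety $\V$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $\V$ is cartesian closed;
  \item $\V$ has distributive copowers;
  \item the theory of $\V$ is hyperaffine--unary.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Given (i), let $\Delta I$ be the coproduct of $I$ terminal algebras.
  The left adjoint $(-) \times Y$ preserves this coproduct, which
  gives (ii). The other implications are Proposition~\ref{prop:exp},
  Lemma~\ref{lem:free} and Proposition~\ref{prop:hu}.
\end{proof}

\section{From matched pairs to varieties}\label{sec:pairs}

In this section we show that $\BJM$-sets have distributive copowers.
This needs two preliminary lemmas, each of which restates a
definition in a more usable form.

In a $B$-set, write $x \equiv_b y$ when $b(x,y) = y$. Since
$b(b(x,y),z) = b(x,z)$, this holds just when $b(x,-) = b(y,-)$, so it
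is an equivalence relation. From~\eqref{eq:bset} we see that
$\equiv_1$ is equality, that $\equiv_0$ relates everything, and that
\begin{equation}\label{eq:rel}
  b(x,y) \equiv_b x, \qquad b(x,y) \equiv_{b'} y, \qquad
  x \equiv_{c \wedge b} y \iff b(x,y) \equiv_c y.
\end{equation}
By the last of these, $\equiv_b$ implies $\equiv_c$ whenever
$c \leqslant b$. In $B$ itself, $c \equiv_b d$ means
$b \wedge c = b \wedge d$.

\begin{Defn}[Glueing]
  Let $X$ be a $B$-set and $\omega \in B^I$. A \emph{glueing} of
  $x \in X^I$ along $\omega$ is an element $z$ with
  $z \equiv_{\omega_i} x_i$ for all $i$. We say $X$ \emph{glues along}
  $\omega$ if each $x \in X^I$ has exactly one glueing, which we then
  write as $\omega(x)$.
\end{Defn}

\begin{Lemma}\label{lem:glue}
  Let $X$ be a $B$-set and $\omega \in B^I$.
  \begin{enumerate}[(i)]
  \item $X$ glues along every finite partition.
  \item A map $g \colon X^I \to X$ obeys the laws~\eqref{eq:glue} just
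    when $X$ glues along $\omega$ and $g(x) = \omega(x)$ for all $x$.
  \item If $X$ glues along $\omega$, and
    $x \equiv_{\omega_i \wedge b} y$ for all $i$, then $x \equiv_b y$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For (i),
  $b_1(x_1, b_2(x_2, \dots, b_{n-1}(x_{n-1},x_n) \dots))$ is a glueing
  along the partition $\{b_1, \dots, b_n\}$ by~\eqref{eq:rel}. If
  $x \equiv_b y$ and $x \equiv_c y$, then
  $(b \vee c)(x,y) = (b' \wedge c')(y,x) = b(x,c(x,y)) = y$. So any
  two glueings are related by $\equiv_1$.

  For (ii), the third law says that $g(x)$ is a glueing. Given the
  other two, any glueing $z$ satisfies
  $g(x) = g(\lambda i.\, \omega_i(z,x_i)) = g(\lambda i.\, z) = z$.
  Conversely, if glueings are unique then the first two laws hold,
  since $x$ is a glueing of $\lambda i.\, x$ and
  $\omega_i(x_i,y_i) \equiv_{\omega_i} x_i$.

  For (iii), both $b(x,y)$ and $y$ are glueings of $\lambda i.\, y$,
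  by~\eqref{eq:rel}.
\end{proof}

So a $\BJ$-set is just a $B$-set which glues along every distribution.
All its operations are glueings, $b(x,y)$ being the one along
$(b,b')$. Hence a function between $\BJ$-sets is a homomorphism just
when it preserves every $\equiv_b$.

\begin{Lemma}\label{lem:top}
  Let $\J$ be a set of partitions of $B$ which includes the finite
  ones. Then $\J$ is a zero-dimensional topology just when, for all
  $\omega \in D(I)$ and $\gamma \in D(K)^I$, the joins
  $\bigvee_i \omega_i \wedge \gamma_{ik}$ exist and form a
  distribution on $K$.
\end{Lemma}

\begin{proof}
  If $\J$ is a topology, then $(\omega_i \wedge \gamma_{ik})$ is a
  distribution on $I \times K$ by Definition~\ref{def:top}(i). Now
  apply (ii) to the map sending each of its non-zero members to its
  index $k$. Conversely, take $\omega = (b)_{b \in P}$. To obtain (i),
  let $K$ be the disjoint union of the $Q_b$, and let $\gamma_b$ be
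  $Q_b$ extended by zeroes. To obtain (ii), let
  $\gamma_b = \delta_{\alpha(b)}$.
\end{proof}

\begin{Prop}\label{prop:pair}
  For any matched pair, $M$, $B$ and each $D(I) \subseteq B^I$ are
  $\BJM$-sets. The algebra $M$ is free on $1$, and $\BJM\Set$ has
  distributive copowers with $\Delta I = D(I)$ and
  with~\eqref{eq:case} given by glueing. In particular, this variety
  is non-degenerate and cartesian closed.
\end{Prop}

\begin{proof}
  Given $\omega \in D(I)$ and $c \in B^I$, the join
  $\bigvee_i \omega_i \wedge c_i$ exists by Lemma~\ref{lem:top} with
  $\gamma_i = (c_i,c_i')$. It is a glueing of $c$, and the only one
  because $z = \bigvee_i \omega_i \wedge z$ for all $z$. So $B$ is a
  $\BJ$-set. The laws~\eqref{eq:compat} hold in $M$ and $B$
  by~\eqref{eq:pair} and because each $m^\ast$ is a Boolean
  homomorphism. The subset $D(I) \subseteq B^I$ is closed under
  glueing by Lemma~\ref{lem:top}, and under each $m^\ast$ by
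  definition; and each $\delta_i$ is a point of it. The first law
  in~\eqref{eq:compat} makes $m \mapsto m \cdot x$ a homomorphism, so
  $M$ is free on $1$.

  Now take homomorphisms $f_i \colon Y \to Z$. In $D(I) \times Y$ we
  have $(\omega,y) \equiv_{\omega_i} (\delta_i,y)$. So a homomorphism
  $f$ with $f(\delta_i,y) = f_i(y)$ can only be
  \[
    f(\omega,y) = \omega(\lambda i.\, f_i(y)),
  \]
  and it remains to see that this is a homomorphism. By the second law
  in~\eqref{eq:compat},
  $m \cdot f(\omega,y) \equiv_{m^\ast \omega_i} f_i(m \cdot y)$ for
  all $i$; that is, $m \cdot f(\omega,y) = f(m \cdot \omega, m \cdot y)$.
  If $(\omega,y) \equiv_b (\gamma,z)$, then for
  $c = \omega_i \wedge b = \gamma_i \wedge b$ we have
  \[
    f(\omega,y) \equiv_c f_i(y) \equiv_c f_i(z) \equiv_c f(\gamma,z),
  \]
  and so $f(\omega,y) \equiv_b f(\gamma,z)$ by
  Lemma~\ref{lem:glue}(iii). The last claim follows from $0 \neq 1$ in
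  $B$ and Theorem~\ref{thm:syn}.
\end{proof}

\section{From varieties to matched pairs}\label{sec:varieties}

We now go in the other direction, reading off a matched pair from the
algebras $F(1)$ and $\Delta I$.

\begin{Prop}\label{prop:surj}
  Every non-degenerate cartesian closed variety $\V$ is concretely
  isomorphic to $\BJM\Set$ for some matched pair $\BJM$.
\end{Prop}

\begin{proof}
  By Theorem~\ref{thm:syn} we may argue by cases in $\V$.

  \emph{The Boolean algebra.} Let $B = \Delta 2$, rename $\delta_1$
  and $\delta_2$ as $1$ and $0$, and put
  \[
    b \wedge c = b(c,0), \qquad b \vee c = b(1,c), \qquad b' = b(0,1).
  \]
  These maps are homomorphisms, and on $\{0,1\}$ they have the usual
  truth tables. So by cases, $B$ is a Boolean algebra, we have
  $b(c,d) = (b \wedge c) \vee (b' \wedge d)$, and the
  maps~\eqref{eq:case} make every algebra a $B$-set. Homomorphisms
  preserve this structure by~\eqref{eq:nat}. Moreover $0 \neq 1$,
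  since otherwise $x = 1(x,y) = 0(x,y) = y$ in every algebra.

  \emph{The topology.} Let $p \mapsto p_i$ be the homomorphism
  $\Delta I \to B$ sending $\delta_i$ to $1$ and every other
  $\delta_j$ to $0$; call the $p_i$ the \emph{coordinates} of $p$. By
  cases, they are pairwise disjoint, and
  \[
    p(\lambda i.\, x) = x, \qquad
    p(\lambda i.\, p_i(x_i,y_i)) = p(x), \qquad
    p_i(p(x),x_i) = x_i.
  \]
  So by Lemma~\ref{lem:glue}(ii), every algebra glues along the
  coordinates of $p$, with $p(x)$ as the glueing. In particular,
  $p = p(\lambda i.\, \delta_i)$ is determined by its coordinates.

  For $c \in B^I$ we have $p_i \wedge p(c) = p_i \wedge c_i$, so
  $p(c)$ is an upper bound of the $p_i \wedge c_i$. If $d$ is another,
  then $d \wedge p(c)$ is again a glueing of $c$, and so equals
  $p(c)$. Thus $p(c) = \bigvee_i p_i \wedge c_i$. Taking each
  $c_i = 1$ shows that the non-zero coordinates of $p$ form a
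  partition; let $\J$ be the set of all partitions so obtained. Using
  \eqref{eq:nat}, we also get
  \begin{equation}\label{eq:coord}
    p(q)_k = \textstyle\bigvee_i p_i \wedge q_{ik}
    \qquad \text{for $p \in \Delta I$ and $q \in (\Delta K)^I$.}
  \end{equation}

  Every finite partition $\{b_1, \dots, b_n\}$ is in $\J$. For if
  $p \in \Delta n$ is the glueing of $\delta_1, \dots, \delta_n$ along
  it, then $p_k \equiv_{b_i} (\delta_i)_k \equiv_{b_i} b_k$ for all
  $i$, so $p_k = b_k$. Next, every $\omega \in D(K)$ is the family of
  coordinates of an element of $\Delta K$. Indeed, its non-zero
  members are the non-zero coordinates of some $p \in \Delta I$. As
  $K$ is non-empty, there is $\alpha \colon I \to K$ with
  $\omega_{\alpha(i)} = p_i$ whenever $p_i \neq 0$, and then
  $p(\lambda i.\, \delta_{\alpha(i)})$ has coordinates $\omega$
  by~\eqref{eq:coord}. So taking coordinates is a bijection
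  $\Delta K \to D(K)$. It follows from~\eqref{eq:coord} and
  Lemma~\ref{lem:top} that $\J$ is a zero-dimensional topology, and
  every algebra is a $\BJ$-set.

  \emph{The monoid.} Let $M = F(1)$ and $m^\ast b = m \cdot b$. The
  operation $m$ fixes points and commutes with homomorphisms, among
  them the Boolean operations and the coordinate maps. So $m^\ast$ is
  a homomorphism $\BJ \to \BJ$. The laws~\eqref{eq:compat} hold in
  every algebra $X$: the first says that the homomorphism
  $m \mapsto m \cdot x$ preserves $b(-,-)$, and the second that the
  homomorphism $B \times X \times X \to X$ commutes with $m$. Taking
  $X = M$ and $X = B$ gives~\eqref{eq:pair}. So $\BJM$ is a matched
  pair, and we have a concrete functor $H \colon \V \to \BJM\Set$.

  \emph{The comparison.} By construction, $HM$ and $HB$ are the
  $\BJM$-sets $M$ and $B$. The coordinate map $\Delta I \to B^I$ is an
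  injective homomorphism with image $D(I)$, so
  $H(\Delta I \times M) \cong D(I) \times M$, with the elements
  $(\delta_i,1)$ corresponding. By Lemma~\ref{lem:free} and
  Proposition~\ref{prop:pair}, this says that $H$ preserves free
  algebras. So $H$ is an isomorphism by~(V2).
\end{proof}

\section{The classification theorem}\label{sec:main}

It remains to treat morphisms. Given a homomorphism
$\dc \varphi f \colon \BJM \to \CKN$, we can restrict the two actions
on a $\CKN$-set along $\varphi$ and $f$. The result
satisfies~\eqref{eq:compat} by~\eqref{eq:hom}, and it glues along each
distribution $\omega$ because $\varphi \circ \omega$ is a
distribution. So we have a concrete functor
$\dc \varphi f^\ast \colon \CKN\Set \to \BJM\Set$, and this makes
$(-)\Set$ a contravariant functor.

\begin{Prop}\label{prop:ff}
  Every concrete functor $H \colon \CKN\Set \to \BJM\Set$ equals
  $\dc \varphi f^\ast$ for a unique homomorphism $\dc \varphi f$.
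\end{Prop}

\begin{proof}
  We use Proposition~\ref{prop:pair} in both varieties. Identifying
  $b$ with $(b,b')$, we have $B = \Delta 2$, and~\eqref{eq:case} is
  the $B$-action; likewise for $C$. Since $H$ preserves products and
  points, there are unique homomorphisms of $\BJM$-sets
  \[
    f \colon M \to HN \ \text{ with } f(1) = 1, \qquad
    \varphi \colon B \to HC \ \text{ with } \varphi(1) = 1,\ \varphi(0) = 0.
  \]
  For any $\CKN$-set $X$, the actions $\cdot_H$ and $b_H$ on $HX$ are
  then given by
  \begin{equation}\label{eq:restr}
    m \cdot_H x = f(m) \cdot x \qquad \text{and} \qquad
    b_H(x,y) = \varphi(b)(x,y).
  \end{equation}
  Indeed, as functions of $m$, the two sides of the first equation are
  homomorphisms $M \to HX$ which agree at $1$. The two sides of the
  second are homomorphisms $B \times HX \times HX \to HX$ which agree
  at $b = 0$ and $b = 1$.

  In view of~\eqref{eq:restr}, the fact that $f$ and $\varphi$
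  preserve the two actions amounts to the equations~\eqref{eq:hom}
  together with
  \[
    f(mn) = f(m)f(n) \qquad \text{and} \qquad
    \varphi(b(c,d)) = \varphi(b)(\varphi(c),\varphi(d)).
  \]
  So $f$ is a monoid homomorphism and $\varphi$ is a Boolean one. Let
  $D_C(I)$ be the algebra of distributions in $C_{\mathcal K}$, and
  $\psi \colon D(I) \to H(D_C(I))$ the homomorphism with
  $\psi(\delta_i) = \delta_i$. By cases,
  $\psi(\omega)_i = \varphi(\omega_i)$, so $\varphi$ preserves
  distributions. Thus $\dc \varphi f$ is a homomorphism of matched
  pairs, and $H = \dc \varphi f^\ast$ by~\eqref{eq:restr}, since
  glueings are determined by the $B$-action. It is unique,
  because~\eqref{eq:restr} forces $f(m) = m \cdot_H 1$ in $HN$ and
  $\varphi(b) = b_H(1,0)$ in $HC$.
\end{proof}

Write $\mathrm{HU}$ for the category of non-degenerate
hyperaffine--unary theories, $\mathrm{MP}$ for that of matched pairs,
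and $\mathrm{ccVar}$ for that of non-degenerate cartesian closed
varieties and concrete functors. We can now
prove~\cite[Theorem~7.10]{G1}.

\begin{Thm}\label{thm:main}
  The three functors in
  \[
    \xymatrix@C=1.5em{
      \mathrm{HU} \ar[rr]^-{(-)^\downarrow} \ar[dr]_-{(-)\Mod} & &
      \mathrm{MP} \ar[dl]^-{(-)\Set} \\
      & \mathrm{ccVar}^{\mathrm{op}}
    }
  \]
  are equivalences, and the triangle commutes up to natural
  isomorphism. Here $\mathbb T^\downarrow$ is the matched pair built
  from $\mathbb T\Mod$ in Proposition~\ref{prop:surj}. The
  equivalences restrict to ones between finitary theories, matched
  pairs in which $\J$ has only finite partitions, and finitary
  varieties.
\end{Thm}

\begin{proof}
  The left edge is an equivalence by (V2) and Theorem~\ref{thm:syn}.
  The right edge is well defined by Proposition~\ref{prop:pair},
  essentially surjective by Proposition~\ref{prop:surj}, and fully
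  faithful by Proposition~\ref{prop:ff}. So $(-)^\downarrow$ extends
  uniquely to a functor making the isomorphisms
  $\mathbb T\Mod \cong \mathbb T^\downarrow\Set$ natural, and this
  functor is an equivalence.

  If $\J$ has only finite partitions, then $\BJM\Set$ is presented by
  unary and binary operations, and so is finitary. Conversely, suppose
  it is finitary and $P \in \J$ is infinite. Glueing along $P$ then
  has the form $u(x_{b_1}, \dots, x_{b_n})$. Choose $b \in P$ other
  than $b_1, \dots, b_n$, and glue the family $\delta_b \in B^P$. We
  get $b = u(0, \dots, 0) = 0$, since $0$ is a point of $B$; but
  members of $P$ are non-zero.
\end{proof}

\begin{Rk}
  The top edge is the functor of the same name in~\cite{G1}. By
  Lemma~\ref{lem:free}, $B$ is the set of binary hyperaffine
  operations, and $M$ that of the unary operations. The Boolean
  structure and the two actions are expressed through substitution
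  by~\eqref{eq:bset} and~\eqref{eq:compat}. By cases, $p_i(x,y)$ is
  the result of putting $x$ in place $i$ of $p$ and $y$ in all other
  places, so $\J$ consists of the partitions given by the binary
  reducts of hyperaffine operations. Finally,~\eqref{eq:restr} shows
  that a homomorphism of theories is sent to its restrictions to $B$
  and $M$.
\end{Rk}

\end{document}
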